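\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small Representations of Clifford Algebras]{Small Representations of Clifford Algebras and the Ulrich Complexity of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a form of degree $d$ in $n$ variables over an algebraically closed field of characteristic zero. For $d$ fixed and $f$ general, the construction of Backelin, Herzog and Sanders gives a representation of the generalized Clifford algebra $C_f$, and an Ulrich bundle on the hypersurface $\{f=0\}$, whose size is exponential in $n^{d-1}$. We lower the power of $n$ for every $d\geq 14$: for all $f$, the size can be taken to be at most exponential in $n^{(3d+9)/4}$.

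The main step is to show that for a form $g$ of degree $e$, a scalar matrix $gI_N$ with $N$ singly exponential in $n$ is a product of $4e+2$ square matrices with entries of degree at most one. It follows that there are smooth hypersurfaces of singly exponential Ulrich complexity for which the classical bound is doubly exponential.
\end{abstract}
\maketitle
\thispagestyle{plain}

\section{Introduction}

This article connects three subjects: representations of generalized Clifford algebras, Ulrich bundles on hypersurfaces, and computation with borrowed memory.

Throughout, $k$ is an algebraically closed field of characteristic zero and $S=k[x_1,\dots,x_n]$. Let $f\in S$ be a form of degree $d\geq 2$. An $N$-dimensional representation of the \textit{generalized Clifford algebra} $C_f$ amounts to an $N\times N$ matrix $A$ of linear forms satisfying
\[
A^d=f\cdot I_N .
\]
When $X=\{f=0\}\subseteq\mathbb{P}^{n-1}$ is smooth, the cokernel of $A$ is an Ulrich bundle on $X$. Moreover, van den Bergh \cite{vdB} identified such matrices with Ulrich bundles on the cyclic cover $\{w^d=f\}$. Coskun, Kulkarni and Mustopa \cite{CKM} used his correspondence to find $8$-dimensional irreducible representations for general ternary quartics.

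Backelin, Herzog and Sanders \cite{BHS,BH} proved that $C_f$ always has a finite-dimensional representation, and their theorem is the reason that complete intersections carry Ulrich bundles \cite{HUB}. The basic remaining question is how large these objects have to be. The least rank of an Ulrich bundle on $X$ is called its \textit{Ulrich complexity} ${\rm uc}(X)$, following Bl\"aser, Eisenbud and Schreyer \cite{BES}.

Lower bounds have recently improved a great deal. A conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} predicts that ${\rm uc}(X)$ grows exponentially with $n$. Bounds of order $\sqrt n$ and $n$ were proved in \cite{BES} and \cite{LRT} respectively, and Dhillon, Ramanathan and Visscher \cite{DRV} have obtained an exponential bound for each fixed $d$.

The upper bound for general $f$ has remained the one given by the original construction. If $f$ is a sum of $h$ products of linear forms, this yields a representation of dimension $d^h$. The least such $h$ is the \textit{Chow rank} of $f$, which for $d$ fixed and $f$ general is of order $n^{d-1}$. The later estimates in \cite{BES,PP,Vac} rest on the same construction, and we know of no published bound whose logarithm has smaller order in $n$. Our main result saves a power of $n$ which grows linearly with $d$.

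\begin{thm}
\label{main}
Let $d\geq 10$ and put $e=\lfloor (d-2)/4\rfloor$. For every form $f$ of degree $d$ in $n$ variables, $C_f$ has an irreducible representation of dimension at most
\[
2^{\,d^4 n^{d-e+1}} .
\]
\end{thm}

Here $d-e+1\leq (3d+9)/4$, and $d-e+1<d-1$ as soon as $d\geq 14$. The geometric consequence is as follows.

\begin{cor}
\label{ulrich}
With $d$ and $e$ as above, every smooth hypersurface of degree $d$ in $\mathbb{P}^{n-1}$, $n\geq 3$, carries a stable Ulrich bundle of rank at most $2^{\,d^4n^{d-e+1}}$. More generally, a smooth positive-dimensional complete intersection of $c$ hypersurfaces of degrees between $2$ and $d$ carries one of rank at most $2^{\,c\,d^4n^{d-e+1}}$.
\end{cor}

These statements do not determine the order of growth of the Ulrich complexity of a general hypersurface, and they give no improvement for $d\leq 13$; see Remark \ref{gap}.

The main ingredient in the proof is a factorization theorem in which constant terms are allowed. Call a matrix over $S$ \textit{affine} if its entries have degree at most one.

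\begin{thm}
\label{affine}
Let $g\in S$ be a nonzero form of degree $e\geq 2$. Then there is a positive integer $N\leq 2e\cdot 2^{8e^4n}$ such that $g\cdot I_N$ is a product of $4e+2$ affine matrices of size $N\times N$.
\end{thm}

At least $e$ factors are needed, and a factorization into exactly $e$ of them would give a representation of $C_g$ on passing to leading terms. Thus allowing about four times as many factors brings the known bound for $\log N$ down from order $n^{e-1}$ to order $n$.

Theorem \ref{affine} also produces large families of hypersurfaces whose Ulrich complexity has the smallest possible order of growth.

\begin{thm}
\label{family}
Let $e\geq 2$, $d\geq 4e+2$ and $n\geq 3$, and let $g$ be a general form of degree $e$. Then
\[
f=x_1^d+\cdots+x_n^d+x_1^{d-e}g
\]
defines a smooth hypersurface $X\subseteq\mathbb{P}^{n-1}$ with ${\rm uc}(X)\leq 2^{d^4n}$, whereas the Chow rank of $f$ is at least $\frac{1}{dn}\binom{n+e-1}{e}$. For fixed $d$ and $e$ we have ${\rm uc}(X)=2^{\Theta(n)}$.
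\end{thm}

For $e=n$ and $d=4n+2$, the bound in terms of the Chow rank is doubly exponential in $n$, while ${\rm uc}(X)\leq 2^{O(n^5)}$.

We now outline the proof of Theorem \ref{affine}, which takes up Section \ref{factorizations}. It is easy to write $g$ as a product of $e$ \textit{rectangular} matrices of linear forms, but the intermediate spaces are then large. There are two problems to solve.

The first is to make the matrices nearly square, at the price of factoring $gI_r$ instead of $g$. A commutator identity in the Weyl algebra gives intermediate spaces of dimension at most $4r$ (Lemma \ref{weyl}). We read this as an $e$-th root of $gT$, where $T$ is a constant matrix of square zero. The construction of \cite{BHS} applies to such roots too. On a suitable tensor power it replaces $T$ by a nilpotent matrix with long Jordan blocks, and hence of nearly full rank (Proposition \ref{narrow}). The number of tensor factors depends only on $e$. That many copies of a function can be cheap to compute together is a familiar phenomenon. The closest instances known to us are Potechin's theorem on Boolean branching programs \cite{Pot} and, for quadrics, the composition formulas of Hrube\v{s} \cite{Hru}.

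The second problem is that nearly square is not enough. We divide the coordinates into two halves. We multiply one half by $g$, using the other half as intermediate space and restoring its contents afterwards (Proposition \ref{half}), and then exchange the two halves. The idea of computing in occupied registers and cancelling their contribution is due to Ben-Or and Cleve \cite{BC}, and was developed in \cite{BCKLS}. Our steps with nonconstant determinant are block versions of Valiant's determinantal representation \cite{Val}. What has to be added is a schedule in which $e$ blocks of coordinates pass through the same intermediate space at once, so that the number of steps is linear in $e$ rather than quadratic.

After homogenization, Theorem \ref{affine} gives a small representation for each form $\ell^{d-e}g$ with $\ell$ linear. Every form of degree $d$ is a sum of at most $n^{d-e}$ of these, and the remaining results are deduced from this in Section \ref{representations}.

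\section{Preliminaries}

\subsection{Representations of Clifford Algebras}

A \textit{linear matrix} from a finite-dimensional vector space $V$ to another one $V'$ is an element of ${\rm Hom}_k(V,V')\otimes S_1$. We regard it as an $S$-linear map $V\otimes S\to V'\otimes S$.

\begin{defn}
For a form $f$ of degree $d$, the algebra $C_f$ is generated over $k$ by $u_1,\dots,u_n$, subject to the relations $(\sum_i\alpha_iu_i)^d=f(\alpha)$ for all $\alpha\in k^n$. A \textit{root of $f$ of size $N\geq 1$} is an $N\times N$ linear matrix $A$ with $A^d=fI_N$.
\end{defn}

Writing $A=\sum_ix_iA_i$ and sending $u_i$ to $A_i$ identifies roots of size $N$ with $N$-dimensional representations of $C_f$. A representation of least dimension is irreducible.

\begin{defn}
A linear matrix $A$ from $W$ to itself is \textit{$d$-cyclic} if there is a grading $W=\bigoplus_{j\in\mathbb{Z}/d}W_j$ such that the coefficients of $A$ map $W_j$ to $W_{j+1}$ for all $j$.
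\end{defn}

The next two lemmas make up the classical construction (see \cite{Chi,BHS}). We include the proofs, since we will apply the second one to matrices whose $d$-th power is not scalar.

\begin{lem}
\label{cyclic}
Suppose that $f\neq 0$ and $L_d\cdots L_1=fI_N$, where the $L_j$ are $N\times N$ linear matrices. Then $f$ has a $d$-cyclic root of size $dN$.
\end{lem}

\begin{proof}
The $L_j$ are invertible over the fraction field of $S$, so each cyclic permutation of their product equals $fI_N$. Take $W_j=k^N$ for $j\in\mathbb{Z}/d$, and let $A$ map $W_{j-1}$ to $W_j$ by $L_j$.
\end{proof}

\begin{lem}
\label{tensor}
Let $A_1,\dots,A_h$ be $d$-cyclic linear matrices on vector spaces $W^1,\dots,W^h$. Then there is a linear matrix $A$ on $W^1\otimes\cdots\otimes W^h$ with
\[
A^d=\sum_{i=1}^h 1\otimes\cdots\otimes A_i^d\otimes\cdots\otimes 1 .
\]
\end{lem}

\begin{proof}
Let $q$ be a primitive $d$-th root of unity, and let $K_i$ act on $W^i_j$ by $q^j$. Then $K_iA_i=qA_iK_i$ and $K_i^d=1$. Put
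\[
\widetilde A_i=K_1\otimes\cdots\otimes K_{i-1}\otimes A_i\otimes 1\otimes\cdots\otimes 1 ,
\]
so that $\widetilde A_j\widetilde A_i=q\widetilde A_i\widetilde A_j$ for $i<j$. By the $q$-binomial theorem, $YZ=qZY$ implies $(Y+Z)^d=Y^d+Z^d$. By induction on $h$, the matrix $A=\sum_i\widetilde A_i$ therefore satisfies $A^d=\sum_i\widetilde A_i^d$.
\end{proof}

In particular, a sum of $h$ products of linear forms has a root of size $d^h$. Any form of degree $d$ is a combination of the monomials of degree $d-1$ with linear coefficients, so we obtain

\begin{cor}
\label{classical}
Every form of degree $d$ in $n$ variables has a root of size at most $d^{\,n^{d-1}}$. \hfill\qedsymbol
\end{cor}

\subsection{Ulrich Bundles}

Let $X\subseteq\mathbb{P}^{n-1}$ be a smooth irreducible variety of positive dimension and codimension $c$. We take one of the equivalent conditions in Proposition 2.1 of \cite{ESW} as our definition.

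\begin{defn}
A nonzero coherent $\mathcal{O}_X$-module $\mathcal{E}$ is \textit{Ulrich} if it has a resolution on $\mathbb{P}^{n-1}$ of the form
\[
0\to\mathcal{O}(-c)^{N_c}\to\cdots\to\mathcal{O}(-1)^{N_1}\to\mathcal{O}^{N_0}\to\mathcal{E}\to 0 .
\]
\end{defn}

Such a sheaf is locally free on $X$ of rank $N_0/\deg X$. By Theorem 2.9 of \cite{CH}, it is semistable and its stable factors are Ulrich. An Ulrich bundle of least rank is therefore stable.

\begin{prop}
\label{roottoulrich}
Suppose that $X$ is the complete intersection of forms $f_1,\dots,f_c$, and that $f_i$ has a root $A_i$ of size $a_i$. Then ${\rm uc}(X)\leq a_1\cdots a_c$.
\end{prop}

\begin{proof}
Form the tensor product over $S$ of the complexes $A_i:S(-1)^{a_i}\to S^{a_i}$. This is a linear complex of length $c$ with nonzero zeroth homology. Multiplication by $f_i$ is null-homotopic on the $i$-th factor, so all the homology is annihilated by $(f_1,\dots,f_c)$ and is supported in codimension at least $c$. By the acyclicity lemma \cite{PS}, the complex is a resolution. Its sheafification resolves an Ulrich bundle on $X$ with $N_0=a_1\cdots a_c$.
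\end{proof}

\section{Factorizations into Affine Matrices}
\label{factorizations}

In this section we fix a nonzero form $g\in S$ of degree $e\geq 2$.

\subsection{Nearly square factorizations}

\begin{lem}
\label{weyl}
There are vector spaces $V_0,\dots,V_e$ with $V_0=V_e$, and linear matrices $L_j$ from $V_{j-1}$ to $V_j$, such that
\begin{itemize}
\item[(i)] $L_e\cdots L_1=g\cdot{\rm id}_{V_0}$;
\item[(ii)] $\rho:=\dim V_0$ satisfies $1\leq\rho\leq 2^{(e+1)n}$, and $\dim V_j\leq 4\rho$ for all $j$.
\end{itemize}
\end{lem}

\begin{proof}
Introduce variables $z_1,\dots,z_n$. On $S[z_1,\dots,z_n]$ consider the operator $D=\sum_ix_i\,\partial/\partial z_i$ and the operator $G$ of multiplication by $g(z)$. The commutator of $D$ with multiplication by a polynomial $\varphi$ is multiplication by $D\varphi$, and $D^e(g(z))=e!\,g(x)$. Expanding the $e$-fold commutator of $D$ with $G$ gives
\begin{equation}
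\label{commutator}
\sum_{j=0}^e c_j\,D^{e-j}GD^j=g(x)\cdot{\rm id},\qquad c_j=\frac{(-1)^j}{j!\,(e-j)!}.
\end{equation}

Let $\mathcal{P}\subseteq\mathcal{P}'\subseteq k[z_1,\dots,z_n]$ be the spaces of polynomials of degree at most $ne$ and at most $ne+e$ respectively, and choose a linear projection ${\rm pr}:\mathcal{P}'\to\mathcal{P}$. Then $D$ is a linear matrix on each of these spaces, and $G$ is a constant matrix from $\mathcal{P}$ to $\mathcal{P}'$. Put $V_0=V_e=\mathcal{P}$ and $V_j=\mathcal{P}\oplus\mathcal{P}'$ for $0<j<e$. Define linear matrices by
\begin{align*}
L_1(\varphi)&=(D\varphi,\ c_0DG\varphi+c_1GD\varphi),\\
L_j(\varphi,\psi)&=(D\varphi,\ D\psi+c_jGD\varphi)\qquad(1<j<e),\\
L_e(\varphi,\psi)&={\rm pr}(D\psi+c_eGD\varphi).
\end{align*}
By induction, $L_j\cdots L_1(\varphi)=(D^j\varphi,\ \sum_{i\leq j}c_iD^{j-i}GD^i\varphi)$ for $0<j<e$. Hence (i) follows from (\ref{commutator}). For (ii), we have $\rho=\binom{ne+n}{n}\leq 2^{(e+1)n}$ and
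\[
\frac{\dim\mathcal{P}'}{\dim\mathcal{P}}=\prod_{i=1}^n\frac{ne+e+i}{ne+i}\leq\Big(1+\frac1n\Big)^n<3 .\qedhere
\]
\end{proof}

We now improve the ratio $4$ to $e/(e-1)$.

\begin{prop}
\label{narrow}
There are positive integers $r$ and $m$ with
\begin{equation}
\label{sizes}
r\leq m\leq 2^{8e^4n},\qquad (e-1)m\leq er,
\end{equation}
and linear matrices $M_1$ of size $m\times r$, $M_2,\dots,M_{e-1}$ of size $m\times m$, and $M_e$ of size $r\times m$, such that $M_e\cdots M_1=gI_r$.
\end{prop}

\begin{proof}
With the notation of Lemma \ref{weyl}, let $W=V_0\oplus V_1\oplus\cdots\oplus V_e$, so that
\[
\dim W\leq 4e\rho\leq 2^{e+1}\cdot 2^{(e+1)n}\leq 2^{4en}.
\]
Let $A_0$ be the linear matrix on $W$ which maps $V_{j-1}$ to $V_j$ by $L_j$ and vanishes on the last summand. It is $e$-cyclic, and $A_0^e=gT_0$, where $T_0$ maps the first summand identically onto the last and vanishes on the others. Thus $T_0$ is a constant nilpotent matrix with $\rho$ Jordan blocks of size two, all its other blocks having size one. The blocks of size two account for the fraction
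\[
\theta=\frac{2\rho}{\dim W}\geq\frac1{2e}
\]
of the dimension of $W$.

Put $h=2e^3$ and $m=(\dim W)^h\leq 2^{8e^4n}$. Lemma \ref{tensor}, with $e$ in place of $d$, gives a linear matrix $A$ on $W^{\otimes h}$ such that
\[
A^e=gT,\qquad T=\sum_{i=1}^h1\otimes\cdots\otimes T_0\otimes\cdots\otimes 1 .
\]

To estimate the kernel of $T$, regard $W$ as an $\mathfrak{sl}_2$-module with raising operator $T_0$. It is a sum of standard and trivial representations, and $T$ is the raising operator on $W^{\otimes h}$. Expanding the tensor product writes $W^{\otimes h}$ as a sum of modules $(k^2)^{\otimes j}$, and those with a given $j$ account for the fraction $b_j=\binom hj\theta^j(1-\theta)^{h-j}$ of its dimension. The kernel of the raising operator on $(k^2)^{\otimes j}$ has dimension $\binom{j}{\lfloor j/2\rfloor}\leq 2^j/\sqrt{j+1}$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac{\dim\ker T}{m}\Big)^2\leq\Big(\sum_{j=0}^h\frac{b_j}{\sqrt{j+1}}\Big)^2\leq\sum_{j=0}^h\frac{b_j}{j+1}=\frac{1-(1-\theta)^{h+1}}{(h+1)\theta}\leq\frac1{e^2}.
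\]
Hence $r={\rm rank}\,T$ satisfies (\ref{sizes}).

Choose constant matrices $\iota$ of size $m\times r$ and $\pi$ of size $r\times m$ with $\pi T\iota=I_r$. Set $M_1=A\iota$, $M_e=\pi A$, and $M_j=A$ for $1<j<e$. Then $M_e\cdots M_1=\pi A^e\iota=gI_r$.
\end{proof}

\subsection{Multiplying half of the coordinates}

We keep $r$, $m$ and the $M_j$ from Proposition \ref{narrow}. Let $F'$ and $F''$ be two copies of $S^{er}$, each with coordinates numbered $1,\dots,er$. We single out the following blocks of coordinates of $F'\oplus F''$, which we call \textit{registers}:
\begin{itemize}
\item for $1\leq i\leq e$, the register $v_i\in S^r$ consists of the coordinates of $F'$ in the interval $((i-1)r,\,ir]$;
\item for $1\leq j\leq e-1$, the register $y_j\in S^m$ consists of the coordinates of $F''$ in the interval $((j-1)m,\,jm]$.
\end{itemize}
The $y_j$ fit into $F''$ by (\ref{sizes}). We say that an endomorphism of $F'\oplus F''$ \textit{involves only} a given set of coordinates if it is the direct sum of a matrix on those coordinates and the identity on the others.

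\begin{prop}
\label{half}
There are affine matrices $B_1,\dots,B_{3e-1}$ acting on $F'\oplus F''$ with the following properties:
\begin{itemize}
\item[(i)] $B_{3e-1}\cdots B_1=g\cdot{\rm id}_{F'}\oplus{\rm id}_{F''}$.
\item[(ii)] $B_t$ involves only the registers $v_i$ with $i\leq t\leq i+2e-1$ and the registers $y_j$ with $j\leq t\leq j+2e$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $e$-th root of unity. For integers $a\leq b$ put
\[
p_{a,b}(u)=\prod_{a<s\leq b}(1-\zeta^su),
\]
a polynomial of degree exactly $b-a$. For $1\leq i\leq e$, the polynomials $p_{s,i+e}$ with $i+1\leq s\leq i+e$ have degrees $e-1,\dots,1,0$. So there are unique constants $\beta_{i,s}$ with
\begin{equation}
\label{beta}
\sum_{s=i+1}^{i+e}\beta_{i,s}\,p_{s,i+e}(u)=\zeta^iu^{e-1}.
\end{equation}

We define $B_t$ by the following substitutions, which we call \textit{step} $t$. They are made simultaneously, so every right-hand side refers to the contents of the registers before the step. All other coordinates are left unchanged.
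\begin{align*}
y_1&\leftarrow y_1-M_1v_t &&\text{if }1\leq t\leq e,\\
y_1&\leftarrow y_1+M_1v_{t-e} &&\text{if }e<t\leq 2e,\\
y_j&\leftarrow y_j+\zeta^{t-j+1}M_jy_{j-1} &&\text{if }2\leq j\leq e-1\text{ and }j\leq t\leq j+2e-1,\\
v_i&\leftarrow \beta_{i,i+1}M_ey_{e-1} &&\text{if }t=i+e,\\
v_i&\leftarrow v_i+\beta_{i,t-e+1}M_ey_{e-1} &&\text{if }i+e<t\leq i+2e-1.
\end{align*}
Each $B_t$ is affine, and (ii) can be read off from this list.

To prove (i), start from an arbitrary element of $F'\oplus F''$ and write $v_i^{\circ}$ for the initial content of $v_i$. The register $v_i$ is first changed in step $i+e$. Hence for $1\leq s\leq 2e$, step $s$ adds $M_1\sigma_s$ to $y_1$, where
\begin{equation}
\label{sigma}
\sigma_i=-v_i^{\circ},\qquad \sigma_{i+e}=v_i^{\circ}\qquad(1\leq i\leq e).
\end{equation}
For $0\leq s\leq 2e$, let $y_j^{(s)}$ be the content of $y_j$ after step $s+j-1$, and put $y^{(s)}=(y_1^{(s)},\dots,y_{e-1}^{(s)})$. Then $y^{(0)}$ and $y^{(2e)}$ are the initial and final contents of these registers. For $1\leq s\leq 2e$ we have
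\[
y_1^{(s)}=y_1^{(s-1)}+M_1\sigma_s,\qquad y_j^{(s)}=y_j^{(s-1)}+\zeta^sM_jy_{j-1}^{(s)}\quad(j\geq 2).
\]
Define $S$-linear maps
\[
Jv=(M_1v,0,\dots,0),\qquad Uy=(0,M_2y_1,\dots,M_{e-1}y_{e-2}),\qquad Ry=M_ey_{e-1}.
\]
They satisfy
\begin{equation}
\label{relations}
U^{e-1}=0,\qquad RU^aJ=0\quad(0\leq a<e-2),\qquad RU^{e-2}J=gI_r ,
\end{equation}
and the recursion becomes $y^{(s-1)}=(1-\zeta^sU)y^{(s)}-J\sigma_s$. Iterating it gives
\begin{equation}
\label{iterate}
y^{(a)}=p_{a,b}(U)\,y^{(b)}-\sum_{a<l\leq b}p_{a,l-1}(U)\,J\sigma_l\qquad(0\leq a\leq b\leq 2e).
\end{equation}

We first check that $F''$ is restored. Since $p_{s,s+e}(u)=1-u^e$ and $U^e=0$, we have $p_{0,s+e}(U)=p_{0,s}(U)$ for all $s\geq 0$. Taking $a=0$ and $b=2e$ in (\ref{iterate}) and using (\ref{sigma}), we obtain
\[
y^{(0)}=y^{(2e)}-\sum_{i=1}^ep_{0,i-1}(U)\,J(\sigma_i+\sigma_{i+e})=y^{(2e)}.
\]

It remains to compute the final content of $v_i$. Just before step $t=s+e-1$, the register $y_{e-1}$ contains $y_{e-1}^{(s)}$. So the final content of $v_i$ is $\sum_{s=i+1}^{i+e}\beta_{i,s}Ry^{(s)}$. By (\ref{iterate}) with $b=i+e$, together with (\ref{beta}), this equals
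\begin{equation}
\label{output}
\zeta^iRU^{e-1}y^{(i+e)}-\sum_{s=i+1}^{i+e}\ \sum_{s<l\leq i+e}\beta_{i,s}\,R\,p_{s,l-1}(U)\,J\sigma_l .
\end{equation}
The first term is zero. In the double sum, $p_{s,l-1}$ has degree less than $e-2$ unless $s=i+1$ and $l=i+e$, in which case its degree is $e-2$. By (\ref{relations}), the expression (\ref{output}) is therefore $-\beta_{i,i+1}\gamma\,g\,\sigma_{i+e}$, where $\gamma$ is the leading coefficient of $p_{i+1,i+e-1}$.

The leading coefficient of $p_{i+1,i+e}$ is $-\zeta^i\gamma$. Comparing coefficients of $u^{e-1}$ in (\ref{beta}) shows that $-\beta_{i,i+1}\gamma=1$. So the final content of $v_i$ is $g\,v_i^{\circ}$, which proves (i).
\end{proof}

\subsection{Proof of Theorem \ref{affine}}

For an endomorphism $B$ of $F'\oplus F''$, write $\overline B$ for its conjugate by the involution which exchanges $F'$ and $F''$. The product of all the $B_t$, followed by all the $\overline B_t$, is $gI_{2er}$. This factorization has $6e-2$ factors. We shorten it by starting each of the two sequences before the other has finished.

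Put $\tau=2e+1$, and let $B_t$ be the identity for $t\geq 3e$.

\begin{lem}
\label{disjoint}
If $t'\geq 1$ and $t\geq t'+\tau$, then $B_t$ and $\overline B_{t'}$ commute, and their product is affine.
\end{lem}

\begin{proof}
It is enough to show that the two sets of coordinates given by Proposition \ref{half}(ii) are disjoint. By (\ref{sizes}), for $1\leq j\leq e-1$ we have $(j-1)r\leq(j-1)m$ and $jm\leq(j+1)r$. So the intervals defining $v_i$ and $y_j$ can meet only if $j\leq i\leq j+1$.

Suppose that the two sets share a coordinate of $F'$. It lies in some $v_i$ for $B_t$ and in some $y_j$ for $\overline B_{t'}$. Then $t\leq i+2e-1$ and $t'\geq j\geq i-1$. If instead they share a coordinate of $F''$, it lies in some $y_j$ for $B_t$ and in some $v_i$ for $\overline B_{t'}$. Then $t\leq j+2e$ and $t'\geq i\geq j$. In both cases $t-t'\leq 2e$, contrary to hypothesis.
\end{proof}

Let $P=B_\tau\cdots B_1$ and $Q=B_{2\tau}\cdots B_{\tau+1}$. Since $2\tau\geq 3e-1$, Proposition \ref{half}(i) gives
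\begin{equation}
\label{tworounds}
\overline Q\,\overline P\,Q\,P=gI_{2er}.
\end{equation}
For $1\leq t\leq\tau$, the matrix $E_t=\overline B_tB_{t+\tau}$ is affine by Lemma \ref{disjoint}. The same lemma lets us move each $B_{t+\tau}$ to the right past every $\overline B_{t'}$ with $t'<t$, so that
\[
E_\tau\cdots E_1=\overline P\,Q,\qquad\text{and hence}\qquad\overline E_\tau\cdots\overline E_1=P\,\overline Q .
\]
By (\ref{tworounds}), $P$ is invertible over the fraction field of $S$. Therefore
\[
\overline E_\tau\cdots\overline E_1\,E_\tau\cdots E_1=P\,(\overline Q\,\overline P\,Q\,P)\,P^{-1}=gI_{2er}.
\]
This is a product of $2\tau=4e+2$ affine matrices of size $2er\leq 2e\cdot 2^{8e^4n}$, and Theorem \ref{affine} is proved. \hfill\qedsymbol

\section{Constructing Small Representations of the Clifford Algebra}
\label{representations}

\subsection{Forms with a multiple linear factor}

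\begin{prop}
\label{padded}
Let $e\geq 2$ and $d\geq 4e+2$. If $\ell$ is a nonzero linear form and $g$ is a nonzero form of degree $e$, then $\ell^{d-e}g$ has a $d$-cyclic root of size at most $2^{d^4n/2}$.
\end{prop}

\begin{proof}
Apply Theorem \ref{affine} and add identity factors, so as to write $gI_N$ as a product of exactly $d$ affine matrices $H_t+L_t$, with $H_t$ constant and $L_t$ linear. Replacing each $x_i$ by $x_i/\ell$ and multiplying by $\ell^d$ gives
\[
(\ell H_d+L_d)\cdots(\ell H_1+L_1)=\ell^{d-e}g\cdot I_N .
\]
Lemma \ref{cyclic} now provides a $d$-cyclic root of size $dN$. Since $e\leq d/4$ and $d\geq 10$, we have
\[
dN\leq d^2\cdot 2^{d^4n/32}\leq 2^{d^4n/2}.\qedhere
\]
\end{proof}

\subsection{Existence of small representations and Ulrich bundles}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $f\neq 0$. Note that $e\geq 2$ and $d\geq 4e+2$. In characteristic zero the space $S_{d-e}$ has a basis consisting of powers of linear forms, and its dimension is at most $n^{d-e}$. Since $S_d=S_{d-e}S_e$, we can write
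\[
f=\ell_1^{d-e}g_1+\cdots+\ell_h^{d-e}g_h,\qquad h\leq n^{d-e},
\]
with all terms nonzero and each $g_i$ of degree $e$. By Proposition \ref{padded} and Lemma \ref{tensor}, $f$ has a root of size at most $2^{d^4nh/2}\leq 2^{d^4n^{d-e+1}}$. A representation of $C_f$ of least dimension is irreducible and satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ulrich}]
The number $d-\lfloor(d-2)/4\rfloor+1$ is nondecreasing in $d$, and it is at least $9$ for $d\geq 10$. Hence every form of degree between $2$ and $d$ has a root of size at most $2^{d^4n^{d-e+1}}$. This follows from Theorem \ref{main} in degrees at least $10$, and from Corollary \ref{classical} in smaller degrees. Now apply Proposition \ref{roottoulrich} and take an Ulrich bundle of least rank.
\end{proof}

\subsection{Hypersurfaces of large Chow rank and small Ulrich complexity}

\begin{proof}[Proof of Theorem \ref{family}]
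Smoothness is an open condition on $g$ which holds at $g=0$, so it holds for general $g$. Each $x_i^d$ has a $d$-cyclic root of size $d$ by Lemma \ref{cyclic}. Proposition \ref{padded} and Lemma \ref{tensor} then give a root of $f$ of size at most $d^n\cdot 2^{d^4n/2}\leq 2^{d^4n}$. The upper bound for ${\rm uc}(X)$ follows from Proposition \ref{roottoulrich}.

As $g$ varies, $f$ runs through an affine space of dimension $\binom{n+e-1}{e}$. The forms of Chow rank at most $h$ lie in a closed subvariety of $S_d$ of dimension at most $hdn$. If $hdn<\binom{n+e-1}{e}$, this subvariety does not contain the general $f$ in our family. This gives the lower bound for the Chow rank.

Finally, Corollary 3.5(i) of \cite{DRV} states that on a smooth hypersurface of degree $d\geq 2$ and dimension $\delta\geq 1$ in characteristic zero, the rank of every Ulrich bundle is divisible by
\[
\prod_{p\mid d}p^{\lfloor s/(p-1)\rfloor},\qquad s=\lfloor(\delta-1)/2\rfloor,
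\]
the product being taken over primes. For $\delta=n-2$ and $d$ fixed, this grows exponentially with $n$. Together with the upper bound, it shows that ${\rm uc}(X)=2^{\Theta(n)}$.
\end{proof}

\begin{rem}
\label{gap}
For a general hypersurface of fixed degree $d\geq 14$, the order of $\log{\rm uc}(X)$ now lies between $n$ and $n^{(3d+9)/4}$. We have not been able to decide whether it is linear in $n$. The coefficient $3/4$ comes from the number of factors in Theorem \ref{affine}. If $4e+2$ could be replaced there by $\lambda e+O(1)$, with $\log N$ still linear in $n$, the proof of Theorem \ref{main} would give the exponent $(1-1/\lambda)d+O(1)$.
\end{rem}

\end{document}
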